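\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\zero}{\hat{0}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
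\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}

\title{A local-to-global principle for posets of layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An arrangement of submanifolds has a poset of layers, and a linear model along
each layer. We prove that any finite poset with compatible linear models comes
from an arrangement in a smooth rational variety. For hypersurfaces the variety
can be taken projective. This characterizes the posets of layers of hypersurface
arrangements. In higher codimension there is a further, Hodge-theoretic,
obstruction to projectivity.

As an application we answer both parts of a question of Bibby and Gadish on
realizing the generalized Dowling posets of orbit configuration spaces. We also
show that a realization with suitable trivial normal bundles recovers a curve
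with a group action.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Posets of layers}
An \emph{arrangement} in a connected complex manifold $M$ is a finite collection
of connected closed complex submanifolds of positive codimension, none contained
in another, with the following property: around each point there are holomorphic
coordinates in which the members through that point are linear subspaces. For
hypersurfaces this is the definition used in \cite{Dup}. A \emph{layer} is a
connected component of an intersection of members. The layers form a poset under
reverse inclusion, with minimum $\zero=M$. Familiar sources of arrangements are:
\begin{itemize}
\item hyperplane, toric and elliptic arrangements;
\item simple normal crossing divisors, where the poset records the dual complex;
\item the twisted diagonals in $X^n$ attached to an action of a finite group $G$
on a curve $X$, whose complement is an orbit configuration space.
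\end{itemize}
The poset of layers is the combinatorial input for computing the cohomology of
the complement \cite{Dup,BG}. One would therefore like to know which posets occur.

For hypersurfaces every interval $[\zero,y]$ is a geometric lattice. Posets with
this property are called \emph{locally geometric}, and they now have a
combinatorial theory of their own \cite{BD,Bib,BR}. On the side of existence,
Koll\'ar \cite[Thm.~1]{Kol14} realized each finite simplicial complex as the dual
complex of a simple normal crossing divisor in a smooth projective variety. In
that case the local equations are independent. In general one has to impose
different linear dependencies along different layers of the same irreducible
hypersurfaces. Bibby and Gadish \cite[\S3.5]{BG} posed the realization problem
for the posets $\D_n(G,S)$ that they attached to orbit configuration spaces. We
solve it for all finite posets.

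\subsection{Running assumptions and notation}
Varieties are irreducible and defined over $\C$, and arrangements in varieties
are algebraic. Throughout, $P$ is a finite poset with minimum $\zero$, and the
letter $a$ denotes an atom of $P$. The layer indexed by $y\in P$ is written $Y_y$.
We abbreviate ``simple normal crossing'' to \emph{snc}. Two representations of a
matroid are \emph{projectively equivalent} if they differ by a linear isomorphism
and a rescaling of the vectors.

\subsection{Realization}
A slice transverse to the layer $Y_y$ carries a linear subspace arrangement $V_y$,
which we call the \emph{local model} at $y$. When $x\leq y$, the model $V_x$ is
isomorphic to the corresponding localization of $V_y$. A family of linear
arrangements indexed by $P$ with this property is a \emph{coherent system}
(Definition \ref{def:coherent}). Only the existence of the isomorphisms is
required, and no cocycle condition is imposed on them. The system is
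\emph{semisimple} if, for each $y$, the endomorphisms of $V_y$ preserving all of
its subspaces form a semisimple algebra.

\begin{introthm}[\textbf{Local-to-global principle}]\label{thm:main}
Every coherent system on $P$ is the system of local models of an arrangement with
poset of layers $P$ in a smooth quasi-projective rational variety. If the system
is semisimple, the variety can be chosen projective.
\end{introthm}

The last hypothesis cannot be dropped: Proposition \ref{prop:hodge} gives a
coherent system that occurs in no compact K\"ahler manifold. For hypersurfaces,
semisimplicity is automatic and we get a complete answer.

\begin{introthm}[\textbf{Posets of hypersurface arrangements}]\label{thm:hyp}
For a locally geometric poset $P$, the following are equivalent.
\begin{enumerate}
\item $P$ is the poset of layers of a hypersurface arrangement in a complex
manifold.
\item The same holds in a smooth projective rational variety.
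\item For every $m\geq\max(2,\rk P)$, the same holds in a simply connected smooth
projective variety of general type and dimension $m$.
\item One can choose a complex representation of the matroid of each interval
$[\zero,y]$ so that, whenever $x\leq y$, the representation chosen for $y$
restricts to one projectively equivalent to that chosen for $x$.
\end{enumerate}
\end{introthm}

Thus compactness and algebraicity place no restriction on the combinatorics of a
hypersurface arrangement, and a projective realization exists already in
dimension $\rk P$ when this is at least two. Condition (4) is decidable. It is
stronger than representability of the separate intervals (Example
\ref{ex:harmonic}). It always holds when the intervals are Boolean, so the theorem
includes Koll\'ar's.

The passage to projective varieties rests on the following result.

\begin{introthm}[\textbf{Compactification}]\label{thm:compact}
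Let $\A$ be an arrangement with semisimple local models, for instance a
hypersurface arrangement, in a smooth quasi-projective variety $U$. Then $U$ is
open in a smooth projective variety $M$ in which the closures of the members of
$\A$ form an arrangement. The layers of this arrangement are exactly the closures
of the layers of $\A$, and $M\setminus U$ is an snc divisor whose strata are
transverse to all of them.
\end{introthm}

Ordinary log resolution would blow up the layers, and so destroy the poset.
Resolutions that preserve the snc locus are due to Szab\'o \cite{Sza} and
Bierstone--Milman (see \cite{BM}), and W{\l}odarczyk \cite{Wlo} treats toroidal
singularities. We use the snc case as an input.

Theorems \ref{thm:main} and \ref{thm:compact} share one tool, developed in
\S\ref{sec:rescale}. If the coordinates normal to a subvariety are divided by a
high power of a function, then a linearization of the arrangement that has poles
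along this function becomes regular. The operation is a dilatation, as in
N\'eron's smoothening process \cite[Ch.~3]{BLR}. In \S\ref{sec:nested} we place
all the local models in a nested family of subvarieties of a single vector space,
and in \S\ref{sec:build} we rescale along each of them in turn.

\subsection{Orbit configuration spaces}
Let $G$ be a finite group and $S$ a finite $G$--set. Suppose that $G$ acts
faithfully on a smooth curve $X$ containing $S$ as an invariant subset. The
hypersurfaces $\{x_j=g.x_i\}$ and $\{x_i=s\}$ then form an arrangement
$\A_n^S(G,X)$ in $X^n$. If $G$ acts freely on $X\setminus S$, its poset of layers
is $\D_n(G,S)$ \cite[\S3.2, \S3.4]{BG}. Bibby and Gadish ask when this poset is
realized by hypersurfaces in a complex manifold, and whether a realization must
come from a curve in this way.

\begin{introthm}[\textbf{Realizing Dowling posets}]\label{thm:dowling}
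The poset $\D_n(G,S)$ is realized by a hypersurface arrangement in a complex
manifold if and only if $n\leq2$ or all stabilizers of $S$ are cyclic. When this
holds and $n\geq2$, it is realized in a smooth projective $n$-fold that is not
birational to any product of curves.
\end{introthm}

The second part of their question therefore has a negative answer. It becomes
true, up to a birational morphism, under a condition on normal bundles which the
arrangements $\A^S_n(G,X)$ satisfy.

\begin{introthm}[\textbf{Recovering the curve}]\label{thm:rigid}
Let $n\geq3$ and $|S|\geq2$, and let $\A$ be a hypersurface arrangement with poset
of layers $\D_n(G,S)$ in a smooth projective $n$-fold $M$. Suppose that the
members corresponding to the equations $x_i=s$ have trivial normal bundles. Then
there are a smooth projective curve $X$ with a faithful $G$--action, an
equivariant inclusion $S\subset X$, and a birational morphism $M\to X^n$ under
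which $\A$ is the strict transform of $\A_n^S(G,X)$.
\end{introthm}

Both theorems are proved in \S\ref{sec:dowling}.

\section{Local models}

\subsection{Introducing coherent systems}
Suppose that a nonzero finite-dimensional vector space $N_a$ is given for each
atom $a$ of $P$. For $y\in P$ put
\[N_y:=\bigoplus_{a\leq y}N_a,\qquad T_y:=\prod_{a\leq y}\GL(N_a).\]
For $x\leq y$ there is a projection $N_y\to N_x$.

\begin{definition}[\textbf{Coherent systems}]\label{def:coherent}
A \textbf{coherent system} on $P$ consists of spaces $N_a$ as above and subspaces
$V_y\subseteq N_y$, with $V_a=N_a$, such that:
\begin{enumerate}
\item for each $y$, the map $x\mapsto K_x:=\ker(V_y\to N_x)$ is an isomorphism
from $[\zero,y]$ onto the intersection lattice of the subspaces $K_a\subset V_y$;
\item for $x\leq y$, the image of $V_y$ in $N_x$ lies in the $T_x$--orbit of $V_x$.
\end{enumerate}
Each $V_y$ is considered up to the action of $T_y$. The system is
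\textbf{semisimple} if all of the algebras
\[\Lambda_y:=\{\lambda\in\End(V_y)\mid \lambda K_a\subseteq K_a
\text{ for all }a\leq y\}\]
are semisimple.
\end{definition}

An arrangement in $M$ with poset of layers $P$ determines a coherent system. At a
point $p\in Y_y$, the normal space $T_pM/T_pY_y$ embeds in
$\bigoplus_{a\leq y}T_pM/T_pY_a$. Identifying the summands with fixed spaces
$N_a$ gives a subspace $V_y$, well defined up to $T_y$. Linear coordinates show
that its orbit is locally constant in $p$, so it is constant on the connected
layer $Y_y$. They also give (1). For (2), compute $V_x$ and $V_y$ at the same
point of $Y_y$.

\subsection{Examples}

\begin{example}[\textbf{Hypersurfaces}]\label{ex:hyp}
When every $N_a$ is $\C$, a subspace $V_y$ satisfying (1) is the row space of a
matrix representing the matroid of $[\zero,y]$, and its $T_y$--orbit is the
projective equivalence class. A coherent system is then exactly a choice as in
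Theorem \ref{thm:hyp}(4). It is semisimple: the action on the lines $V_y/K_a$
embeds $\Lambda_y$ in a product of copies of $\C$.
\end{example}

\begin{example}[\textbf{Automatic coherence}]\label{ex:auto}
A locally geometric poset of rank at most two carries a coherent system with
$N_a=\C$, since any choice of representations will do. So does a poset whose
intervals $[\zero,y]$ all come from regular matroids, because a regular matroid
has exactly one complex representation up to projective equivalence \cite{BL}.

For instance, delete the top element from the lattice of flats of the V\'amos
matroid. Each remaining flat is independent or is a circuit, hence regular. By
Theorem \ref{thm:hyp}, this poset is realized by eight surfaces in a smooth
projective threefold, although the V\'amos matroid is representable over no field.
\end{example}

\begin{example}[\textbf{Failure of coherence}]\label{ex:harmonic}
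Consider the Dowling lattice $\D_3(\Z_2)$, with $\Z_2=\{\pm1\}$. In suitable
coordinates, any complex representation consists of the hyperplanes $x_i=0$ and
$x_j=c_{ij}(g)x_i$, where $c_{23}(h)c_{12}(g)=c_{13}(hg)$. These relations force
$c_{12}(-1)=-c_{12}(1)$. So the four hyperplanes containing $\{x_1=x_2=0\}$ form
two harmonically conjugate pairs, and the pairing is the same in every
representation.

Glue two copies of $\D_3(\Z_2)$ along the interval below this flat, by a bijection
of the four atoms that does not respect the pairings. All intervals of the
resulting poset are representable over $\C$. The two maximal elements force
different cross-ratios, so no hypersurface arrangement has this poset.
\end{example}

\subsection{Algebraic charts}
Fix a coherent system on $P$, and let $M$ be a variety with closed subvarieties
$Y_x$ indexed by $x\in P$.

\begin{definition}
A \textbf{chart of type $y$} at $p\in M$ is a smooth morphism $\Phi$ from a Zariski
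neighborhood of $p$ to $V_y$, with $\Phi(p)=0$, such that on this neighborhood
$Y_x=\Phi^{-1}(K_x)$ for $x\leq y$ and $Y_x$ is empty for $x\not\leq y$.
\end{definition}

A chart at $p$ gives charts at all nearby points, by composition with the maps
$V_y\to V_y/K_x\cong V_x$. Suppose that every point of an open set $U$ has a chart
and that every type occurs. Then each intersection of the $Y_a\cap U$ is smooth
and locally equal to some $Y_x$. Hence the $Y_a\cap U$ form an arrangement with
layers $Y_x\cap U$, with poset $P$, and with the given local models.

For the converse, let $\cC_y\subseteq V_y\otimes\cO_M$ be the coherent sheaf of
maps $\Phi$ with $\Phi(Y_a)\subseteq K_a$ for all $a\leq y$.

\begin{lemma}\label{lem:charts}
Suppose that $M$ is smooth and that the $Y_x$ are the layers of an arrangement
with local models $V_x$. Then every point of $M$ has a chart. The differentials
of sections of $\cC_y$ in the directions normal to $Y_y$ form a locally free
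$\Lambda_y\otimes\cO_{Y_y}$--module $\cH_y$ of rank one, and the conormal bundle
of $Y_y$ is $V_y^*\otimes_{\Lambda_y}\cH_y$.
\end{lemma}
\begin{proof}
Let $p\in Y_y$. Linear coordinates give a holomorphic section of $\cC_y$ whose
normal differential at $p$ is an isomorphism. Analytification is exact, so this
section is a combination of algebraic sections with holomorphic coefficients.
Replace the coefficients by their values at $p$. Since all sections vanish at $p$,
we get an algebraic section $\Phi$ with the same differential at $p$.

For $x\leq y$, the layer $Y_x$ lies in $\Phi^{-1}(K_x)$, which is smooth of the
same dimension at $p$. The two agree near $p$, so $\Phi$ is a chart when $Y_y$ is
the smallest layer through $p$. Finally, the normal differential of any other
section is $\lambda\circ d\Phi$ for a unique regular function $\lambda$ with values
in $\Lambda_y$, and every $\lambda$ occurs.
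\end{proof}

\subsection{Rescaling along a subvariety}\label{sec:rescale}
In the next lemma the ambient variety may be singular at points of $D$.

\begin{lemma}[\textbf{Rescaling}]\label{lem:rescale}
Let $B$ be a smooth closed subvariety of a variety $M$, with ideal sheaf $I$. Let
$D$ be an effective Cartier divisor on $B$ such that $M$ is smooth along
$B\setminus D$, and let $\cE$ be a vector bundle on $B$ extending the conormal
bundle of $B\setminus D$. For all large $k$ there is a blow-up $M^{(k)}\to M$, with
center supported on $D$, having the following properties. In (2)--(4),
$\Spec R\subseteq M$ is any affine open set meeting $B$, and $f\in R$ is any
function restricting to an equation of $D$.
\begin{enumerate}
\item The strict transform of $B$ maps isomorphically to $B$. The variety
$M^{(k)}$ is smooth along it, and its conormal bundle is $\cE(kD)$.
\item In $M^{(k)}$, the set $B\cap\Spec R$ has an open neighborhood
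$\Spec R^{(k)}$ with $R\subseteq R^{(k)}\subseteq R[1/f]$. There the preimage of
$D$ is $\{f=0\}$.
\item If $\varphi\in I[1/f]$ and $d\varphi$ extends to a section of $\cE$ over
$B\cap\Spec R$, then $\varphi/f^k\in R^{(k)}$ for $k\gg0$.
\item If the restriction of $\varphi\in R[1/f]$ to $B$ is regular on
$B\cap\Spec R$, then $\varphi\in R^{(k)}$ for $k\gg0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J_0/I^2$ be the torsion of $I/I^2$; it is supported on $D$. Twisting $\cE$ by
a multiple of $D$ only shifts $k$, so we may assume that $\cE=J/J_0$ for an ideal
sheaf $J_0\subseteq J\subseteq I$. Choose $c$ so that, locally everywhere,
\[f^cI\subseteq J\qquad\text{and}\qquad f^cJ_0\subseteq I^2.\]
For $k>c$ the ideal $J+(f^k)$ is independent of $f$. Indeed, it is the unit ideal
away from $B$, and changing $f$ by an element of $I$ changes $f^k$ by an element of
$f^{k-1}I+I^2\subseteq J$. Let $M^{(k)}$ be the blow-up of this ideal and put
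$R^{(k)}=R[J/f^k]$. Then (2) holds.

Restriction to $B$ is a surjection $R^{(k)}\to R/I$ killing $J/f^k$, so $B$ lifts
isomorphically. The kernel $I^{(k)}$ is generated by $I$ and $J/f^k$. Because
$f^cI\subseteq J$, it is generated by $J/f^k$ alone, and
$I\subseteq f^{k-c}I^{(k)}$. It follows that
\begin{equation}\label{eq:square}
f^m\psi\in I^2\ \text{ and }\ k\geq 2c+m\quad\Longrightarrow\quad
\psi/f^k\in(I^{(k)})^2.
\end{equation}
For $k\geq3c$ this applies to every $\psi\in J_0$. So if
$\varphi_1,\dots,\varphi_r\in J$ lift a local basis of $\cE$, the elements
$\varphi_j/f^k$ locally generate $I^{(k)}/(I^{(k)})^2$. As $B$ is smooth of
codimension $r$, this proves (1).

In (3), write $\varphi$ as an element of $J$ plus an element of $I^2[1/f]$, and
apply \eqref{eq:square} to the latter. In (4), subtract an element of $R$ to
assume that $\varphi\in I[1/f]$. Then (3) applies to $f^m\varphi$ for some $m$, and
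$\varphi=f^{k-m}\cdot(f^m\varphi/f^k)$.
\end{proof}

\section{From local models to varieties}

Until the end of \S\ref{sec:build}, fix a coherent system on $P$.

\subsection{A nested family}\label{sec:nested}
Since the isomorphisms in Definition \ref{def:coherent} are not specified, we work
with whole $T_y$--orbits. Set
\[L_y:=N_y\oplus\bigoplus_{x\leq y}{\textstyle\bigwedge^{\dim V_x}}N_x.\]
Let $W_y\subset L_y$ consist of the tuples $(v,(\omega_x)_{x\leq y})$ for which
there is a subspace $V\in T_y.V_y$ such that $v\in V$ and each $\omega_x$ is a
nonzero Pl\"ucker vector of the image of $V$ in $N_x$. Note that $\omega_y$
determines $V$. The tuples $(\omega_x)$ form one orbit of the connected group
$T_y\times(\C^\times)^{[\zero,y]}$, and $W_y$ is a vector bundle over this orbit.
So $W_y$ is smooth, irreducible and locally closed. By coherence, the linear
projections $\pi_x:L_y\to L_x$ send $W_y$ into $W_x$ for $x\leq y$.

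We now turn these projections into inclusions. On the vector space
$\Omega:=\bigoplus_{z\in P}L_z$, with points $r=(r_z)$, define
\[w_y(r):=\sum_{z\geq y}\pi_y(r_z),\qquad
B_y:=\{r\mid w_y(r)\in W_y,\ \ r_z=0\text{ for all }z\not\geq y\}.\]
Then $B_y\cong W_y\times\bigoplus_{z>y}L_z$. For $x\leq y$ we have
$w_x=\pi_xw_y$ on $B_y$, and therefore $B_y\subseteq B_x$.

Let $\sigma_a:\Omega\to N_a$ be the $N_a$--component of $w_a$, and put
$\sigma_y:=(\sigma_a)_{a\leq y}$. On $B_y$, the map $\sigma_y$ is the fiber
coordinate $v$. For $x\leq z$ define
\[Z_{xz}:=B_z\cap\{\sigma_x=0\}.\]
This is the total space of a vector subbundle, so it is smooth and irreducible.
Note that $Z_{\zero z}=B_z$.

\begin{lemma}\label{lem:incidence}
If $x\leq x'$ and $z\leq z'$, then $Z_{x'z'}\subseteq Z_{xz}$. Otherwise
$Z_{x'z'}$ is not contained in the closure of $Z_{xz}$.
\end{lemma}
\begin{proof}
The first claim is clear. Suppose $Z_{x'z'}\subseteq\overline{Z_{xz}}$. Pl\"ucker
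vectors are nonzero, so $r_{z'}$ does not vanish identically on $Z_{x'z'}$. Hence
$z'\geq z$. Next, $\sigma_x$ vanishes on $Z_{x'z'}$, which says that
$K_{x'}\subseteq K_x$ in $V_{z'}$. Hence $x\leq x'$.
\end{proof}

We shrink $\Omega$ twice to an affine open subset meeting every $Z_{xz}$, keeping
the same notation. By prime avoidance, this can remove any closed set that
contains no $Z_{xz}$. First remove the sets $\overline{B_y}\setminus B_y$, as
Lemma \ref{lem:incidence} permits. Now each $B_y$ is closed and $B_{\zero}=\Omega$.

Second, the tuples $u\in\prod_{a\leq y}\End(N_a)$ with $uV\subseteq V_y$ form a
vector bundle on $B_y$, and each fiber contains an invertible tuple. A general
section is invertible at some point of each $Z_{xz}\subseteq B_y$. After shrinking
we thus have morphisms
\[u_y^0:B_y\to T_y\qquad\text{with}\qquad u_y^0\,\sigma_y\in V_y\text{ on }B_y.\]
Write $R:=\cO(\Omega)$.

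\subsection{Building the variety}\label{sec:build}
The equations $\sigma_a$ satisfy the linear relations of $V_y$ on $B_y$, after
multiplication by $u_y^0$. We modify $\Omega$ so that the same is true in a
neighborhood of $B_y$.

\begin{proposition}\label{prop:rings}
There are functions $d_y\in R$ for $y\neq\zero$, and finitely generated
$R$--algebras $R_y$ inside the fraction field of $R$, with the following
properties. Here $R_{\zero}=R$, and $R_{<y}$ is the algebra generated by the $R_x$
with $x<y$.
\begin{enumerate}
\item $d_y$ vanishes identically on $Z_{xz}$ if and only if $x\geq y$.
\item $R_{<y}\subseteq R_y\subseteq R_{<y}[1/d_y]$.
\item Elements of $R_y$ restrict to regular functions on $B_y$. Thus $B_y$ is a
closed subvariety of $M_y:=\Spec R_y$. The variety $M_y$ is smooth along $B_y$.
\item $u_y^0$ extends to a morphism $u_y:M_y\to\prod_{a\leq y}\End(N_a)$ such that
$\Phi_y:=u_y\sigma_y$ takes values in $V_y$.
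\item Near $B_y$ in $M_y$, the function $d_y$ vanishes on $\{\sigma_y=0\}$.
\end{enumerate}
\end{proposition}

The restriction in (3) makes sense because, by (1), no $d_x$ vanishes identically
on $B_y$. We record two consequences, both of which are also used in the
induction.
\begin{itemize}
\item[(a)] For a nonempty order ideal $Q$, let $R_Q$ be generated by the $R_x$ with
$x\in Q$. If $Q'\subseteq Q$, then $R_{Q'}$ and $R_Q$ agree after inverting the
$d_x$ with $x\in Q\setminus Q'$. To see this, remove maximal elements one at a
time and use (2).
\item[(b)] For $z\geq y$, the restriction of $\Phi_y$ to $B_z$ is a submersion to
$V_y$ at every point of $Z_{yz}$. Indeed, there $d\Phi_y=u_y^0\,d\sigma_y$, and
$d\sigma_y$ has rank $\dim V_y$ on the fibers of $B_z$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:rings}]
Let $y\neq\zero$, and suppose that the construction is done for all $x<y$. Since
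$B_y\subseteq B_x$ for these $x$, elements of $R_{<y}$ are regular on $B_y$. So
$B_y$ is closed in $M':=\Spec R_{<y}$. Let $\cM$ be the coherent sheaf on $M'$ of
tuples $u\in\prod_{a\leq y}\End(N_a)\otimes\cO$ with $u\sigma_y\in V_y$. Let
$B^\circ\subseteq B_y$ be the open set of points at which $M'$ is smooth and
$u_y^0$ lifts locally to a section of $\cM$.

We claim that $B^\circ$ meets every $Z_{xz}$ with $z\geq y$ and $x\not\geq y$. Let
$q$ be a general point of $Z_{xz}$, and let $m=x\wedge y$ be the meet in the
lattice $[\zero,z]$. Then $m<y$ and $q\in Z_{my}$. An element $x'\leq y$ with
$x'\not\leq m$ satisfies $x'\not\leq x$. Two things follow. First, by (1) and (a),
$M'$ agrees with $M_m$ near $q$, and in particular is smooth there. Second,
$\sigma_a(q)\neq0$ for every atom $a\leq y$ with $a\not\leq m$.

By (b), $\Phi_m$ is a submersion on $B_y$ at $q$. So near $q$ there is a
holomorphic retraction $\rho:M'\to B_y$ with $\Phi_m\circ\rho=\Phi_m$. For each
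$a\leq y$ we can write
\[\sigma_a\circ\rho=\gamma_a\sigma_a,\]
where $\gamma_a$ is a holomorphic matrix equal to the identity on $B_y$. If
$a\leq m$, take the $a$--component of $(u_m\circ\rho)^{-1}u_m$. Otherwise choose a
linear form $\ell$ with $\ell(\sigma_a(q))\neq0$ and take
\[\gamma_a=1+\frac{(\sigma_a\circ\rho-\sigma_a)\otimes\ell}{\ell(\sigma_a)}.\]
The tuple $u=(u_y^0\circ\rho)\gamma$ extends $u_y^0$, and
$u\sigma_y=(u_y^0\sigma_y)\circ\rho$ lies in $V_y$. Thus $u_y^0$ lifts to $\cM$
holomorphically at $q$. The analytic local ring is faithfully flat over the
algebraic one, so it also lifts algebraically. This proves the claim.

Choose functions $\varphi_1,\dots,\varphi_r$ on $M'$, vanishing on $B_y$, whose
differentials are a basis of the conormal space at one point of
$B^\circ\cap Z_{xz}$ for each pair $(x,z)$ in the claim. Let $F\subset B_y$ be the
union of $Z_{yy}$, of $B_y\setminus B^\circ$, and of the locus in $B^\circ$ where
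the $d\varphi_j$ are not a basis. By the claim and Lemma \ref{lem:incidence}, the
closed set $F$ contains $Z_{xz}$ exactly when $x\geq y$. Prime avoidance gives
$d_y\in R$ that vanishes on $F$ and satisfies (1).

On the affine variety $\Spec R_{<y}[1/d_y]$, the tuple $u^0_y$ lifts to a global
section $u_y$ of $\cM$. Moreover, the components of $\sigma_y$ generate the ideal
of $Z_{yy}$ in $B_y$. So some $R$--linear combination $c$ of these components
agrees with $d_y$ on $B_y$.

Apply Lemma \ref{lem:rescale} to $B_y\subset M'$, with $f=d_y$ and with $\cE$ free
on the $d\varphi_j$. Put $R_y:=R_{<y}^{(k)}$. This gives (2) and (3). By part (4)
of that lemma, for large $k$ the entries of $u_y$ and the function $c/d_y$ lie in
$R_y$. The first fact is (4). The second gives (5), since $c/d_y=1$ on $B_y$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:main}]
Let $M:=\Spec R_P$. It is birational to $\Omega$, hence rational. Let
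$\Omega_y\subseteq\Omega$ be the open set where the $d_x$ with $x\not\leq y$ are
all nonzero. By (1) it meets $Z_{xz}$ whenever $x\leq y$, and by (a) we have
$M=M_y$ over it. So $B_y\cap\Omega_y$ embeds in $M$. For $x\leq y$, the embeddings
of $B_x\cap\Omega_x$ and $B_y\cap\Omega_y$ agree where both are defined, since both
are given by restricting rational functions.

By (4) and (b), the set $\{\sigma_y=0\}\subset M$ is smooth along the irreducible
set $Z_{yy}\cap\Omega_y$. Let $Y_y$ be its unique irreducible component meeting
this set. We show that $\Phi_y$ is a chart of type $y$ at any point
$p_y\in Z_{yy}\cap\Omega_y$. It is smooth there by (3) and (b).

If $x\not\leq y$, then $d_x$ vanishes on $Y_x$ by (5), and does not vanish at
$p_y$. So $p_y\notin Y_x$. If $x\leq y$, then near $p_y$ the set $\{\sigma_x=0\}$
equals $\Phi_y^{-1}(K_x)$, so it has just one irreducible component through $p_y$.
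This component contains the irreducible set $Z_{xy}\cap\Omega_y$, which passes
through $p_y$. A general point of that set lies in $Z_{xx}\cap\Omega_x$. Therefore
the component is $Y_x$, as required.

The union over $y\in P$ of the domains of these charts is the desired variety.
\end{proof}

\subsection{Compactification}
We use two standard results. The first is that a vector bundle on an open subset
of a variety extends to the whole variety after a blow-up with center outside that
subset \cite{RG}. The second is Szab\'o's form of Hironaka's theorem \cite{Sza}; see
also \cite[Thm.~3, Prop.~6]{Kol08}. It says that a variety with a divisor has a log
resolution by blow-ups whose centers lie over the locus where the pair is not
smooth and snc.

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Start with any projective variety $M$ containing $U$ as an open set. Write $Y_x$
for the closures of the layers, and $\partial:=M\setminus U$. Call $p\in M$
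\emph{good} if it has a chart $\Phi$, and the irreducible components of $\partial$
through $p$ are divisors with local equations $g_j$ such that
$(\Phi,g_1,g_2,\dots)$ is a smooth morphism at $p$. The good points form an open
set $M^\circ$, which contains $U$ by Lemma \ref{lem:charts}. We must make every
point good.

Suppose that $Y_z\subseteq M^\circ$ for all $z>y$. We will make all points of
$Y:=Y_y$ good by blow-ups that do not touch $M^\circ$. Treating the elements of $P$
from the top down, and ending with $Y_{\zero}=M$, then proves the theorem.

\emph{Step 1: preparing the layer.}
The variety $Y^\circ:=Y\cap M^\circ$ is smooth, and $Y^\circ\setminus U$ is an snc
divisor in it. Lemma \ref{lem:charts}, applied to $M^\circ$, gives a module $\cH_y$
on $Y^\circ$. Since $\Lambda_y$ is a product of matrix algebras, a locally free
$\Lambda_y\otimes\cO$--module of rank one amounts to a list of vector bundles, one
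of rank $e$ for each factor $\End(\C^e)$. By the two results above, after blowing
up subschemes of $Y$ disjoint from $Y^\circ$ we may assume that:
\begin{itemize}
\item $Y$ is smooth and $Y\setminus U$ is an snc divisor;
\item $D:=Y\setminus Y^\circ$ is a union of components of this divisor;
\item $\cH_y$ extends to a locally free module of rank one on $Y$.
\end{itemize}
Blow up the same centers in $M$, so that $Y$ remains a subvariety of $M$. Now form
$M^{(k)}$ as in Lemma \ref{lem:rescale}, with $B=Y$ and
$\cE=V_y^*\otimes_{\Lambda_y}\cH_y$.

\emph{Step 2: functions with poles.}
Fix $p\in D$. Choose an affine neighborhood $\Spec R$ of $p$ in $M$ that misses the
$Y_z$ with $z>y$, and over which $\cH_y$ is free. Choose it so small that the
components of $Y\setminus U$ meeting it all contain $p$ and have equations
$t_1,\dots,t_l$ there. Number them so that $D=\{t_1\cdots t_m=0\}$. For $j\leq m$
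lift $t_j$ to $g_j\in R$, and put $f=g_1\cdots g_m$. We choose further functions on
the affine variety $\Spec R[1/f]$, where all points of $Y$ are good.

First, lift a generator of $\cH_y$ over $Y\cap\Spec R$ to a section $\Phi$ of
$\cC_y$ over $\Spec R[1/f]$.

Second, let $j>m$. The divisor $\{t_j=0\}$ of $Y$ lies in a unique component
$\partial_j$ of $\partial$. These components are distinct: any two of the divisors
cross at $p$, hence also at a point outside $D$, and there each component of
$\partial$ cuts $Y$ in a smooth divisor. So over $R[1/f]$ the ideal of
$\partial_j$ restricts to the ideal $(t_j)$ on $Y$. Lift $t_j$ to a function
$g_j\in R[1/f]$ vanishing on $\partial_j$.

Third, the other components of $\partial$, and the $Y_x$ with $x\not\leq y$, are
disjoint from $Y$ in $\Spec R[1/f]$. Choose $h\in R[1/f]$ that vanishes on all of
them and equals $1$ on $Y$.

\emph{Step 3: removing the poles.}
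For large $k$, the functions $\Phi/f^k$, $g_j$ and $h$ are regular on
$\Spec R^{(k)}$, and the components of $d(\Phi/f^k)$ are a basis of the conormal
bundle $\cE(kD)$. Let $q\in D\cap\Spec R$, viewed as a point of
$Y\subset M^{(k)}$. The map $\Phi/f^k$, together with those $g_j$ that vanish at
$q$, is smooth at $q$.

Since $h(q)=1$, the point $q$ lies on no $Y_x$ with $x\not\leq y$. For $x\leq y$,
the variety $Y_x$ contains $q$ and lies in $(\Phi/f^k)^{-1}(K_x)$, which is smooth
of the same dimension. So $\Phi/f^k$ is a chart at $q$.

Again because $h(q)=1$, the boundary near $q$ is contained in the union of the
smooth divisors $\{g_j=0\}$ through $q$. Each of these lies in the boundary. For
$j\leq m$ it maps into $D$. For $j>m$ it contains the strict transform of
$\partial_j$, which is a divisor through $q$. Hence $q$ is good.

Finitely many sets $\Spec R$ cover $D$, so one value of $k$ works everywhere.
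\end{proof}

Applying Theorem \ref{thm:compact} to the variety built in \S\ref{sec:build}
completes the proof of Theorem \ref{thm:main}.

\subsection{Hypersurface arrangements}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
By Example \ref{ex:hyp} and Theorem \ref{thm:main}, we have
$(1)\Rightarrow(4)\Rightarrow(2)$. Clearly $(3)\Rightarrow(1)$.

Assume (2), with ambient variety $M$. Being rational, $M$ is simply connected.
After multiplying by a projective space we may assume $\dim M>m$. Let $M'\subset M$
be a general complete intersection of dimension $m$ and large multidegree. It is
simply connected by the Lefschetz theorem, and of general type by adjunction. By
Bertini's theorem $M'$ is transverse to every layer, so charts restrict to charts.
Each $Y_y\cap M'$ is nonempty, and it is connected when $\rk y<m$.

When $\rk y=m$, the set $Y_y\cap M'$ is finite. Keep one of its points and blow up
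the others. Near each exceptional divisor, the strict transforms are pulled back
from a hyperplane arrangement in $\PP^{m-1}$. So the blown-up point disappears
from the poset of layers, and nothing else in the poset changes. Blowing up
preserves simple connectivity and general type, and (3) follows.
\end{proof}

\begin{corollary}
There is an algorithm deciding whether a finite poset is the poset of layers of a
hypersurface arrangement in a complex manifold.
\end{corollary}
\begin{proof}
Condition (4) asks for a complex solution of an explicit finite system of
polynomial equations and inequations with integer coefficients.
\end{proof}

\subsection{An obstruction in higher codimension}

\begin{proposition}\label{prop:hodge}
There is a coherent system, with members of codimension one and two, that does not
come from any arrangement in a compact K\"ahler manifold.
\end{proposition}
\begin{proof}
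Let $E=\C[\epsilon]/(\epsilon^2)$, and let $\ell$ be a linear form on $E$ with
$\ell(\epsilon)\neq0$. Give $E\oplus E\oplus\C^2$ the coordinates $(v,v',t_1,t_2)$.
For $c\in\{0,1\}$ consider the arrangement of the eight subspaces
\begin{gather*}
v'=0,\qquad v=0,\qquad v'=v,\qquad v'=(2+\epsilon)v,\\
t_1=0,\qquad t_1=\ell(v),\qquad t_2=0,\qquad t_2=\ell((1+c\epsilon)v).
\end{gather*}
Let $y$ be the flat $v=v'=0$, and let $y_i$ be the flat $v=v'=t_i=0$. The local
model at $y_1$ does not involve $c$. The two local models at $y_2$ are isomorphic,
through multiplication of $(v,v')$ by $1+\epsilon$. Gluing the two intersection
lattices along $[\zero,y_1]\cup[\zero,y_2]$ therefore gives a poset with a coherent
system. It has two maximal elements, $z_0$ and $z_1$.

Suppose that this system is realized in a compact K\"ahler manifold. The member
$v'=0$ defines a rank two subbundle $\cE$ of the normal bundle of $Y_y$, and the
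next three members equip $\cE$ with the endomorphism $\epsilon$. The local
complements to $\epsilon\cE$ in $\cE$ form a torsor under $\cO_{Y_y}$, where a
function $b$ acts by $1+b\epsilon$. Along $Y_{y_i}$, the intersection of the two
hypersurfaces involving $t_i$ singles out a complement, namely $\ker\ell$ in the
local model. This is a holomorphic section $\tau_i$ of the torsor over $Y_{y_i}$.
By construction, $\tau_1-\tau_2=c$ on $Y_{z_c}$.

By the Hodge decomposition, the torsor has a $C^\infty$ section $\tau$ on $Y_y$ for
which $\bar\partial\tau$ is an antiholomorphic $1$-form. On the compact K\"ahler
manifold $Y_{y_i}$ this form equals $\bar\partial(\tau-\tau_i)$, so it vanishes.
Thus $\tau-\tau_i$ is holomorphic, hence constant. It follows that
$\tau_1-\tau_2$ takes the same value on $Y_{z_0}$ and $Y_{z_1}$, a contradiction.
\end{proof}

The results above leave open the following problem in higher codimension.

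\begin{question}
Which coherent systems that are not semisimple occur in smooth projective
varieties?
\end{question}

\section{Dowling posets}\label{sec:dowling}

We recall the poset from \cite[\S2.1]{BG}. An element of $\D_n(G,S)$ consists of
disjoint nonempty blocks in $\{1,\dots,n\}$, each with a coloring $b$ by $G$ taken
up to right multiplication, together with a coloring by $S$ of the remaining
indices. One goes up by merging two blocks, or by dissolving a block and coloring
its indices by $i\mapsto b(i).s$ for some $s\in S$.

In a realization, write $H_i^s$ and $H_{ij}(g)=H_{ji}(g^{-1})$ for the members
corresponding to $x_i=s$ and $x_j=g.x_i$. The following facts can be read off from
the order.
\begin{itemize}
\item[(D1)] $H_i^s\cap H_i^t=\emptyset$ for $s\neq t$.
\item[(D2)] $H_1^{s_1}\cap\dots\cap H_n^{s_n}$ is a single layer of rank $n$. It
lies in $H_{ij}(g)$ exactly when $s_j=g.s_i$.
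\item[(D3)] $H_{ij}(g)\cap H_i^s$ is a single layer, and it lies in $H_j^{g.s}$.
\item[(D4)] For distinct $i,j,k$, the intersection $H_{ij}(g)\cap H_{jk}(h)$ is a
single layer. It lies in $H_{ik}(hg)$ and meets every $H_i^s$.
\end{itemize}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm:dowling}]
Necessity is the observation made in \cite[\S3.5]{BG}. If $n\geq3$ and $s\in S$,
then $\D_n(G,S)$ has a lower interval isomorphic to the Dowling lattice
$\D_3(G_s)$ \cite[\S2.4]{BG}. This lattice is representable over $\C$ only if
$G_s$ is cyclic \cite{Dow}.

If $n\leq2$, the poset has rank at most two, and it is realizable by Example
\ref{ex:auto} and Theorem \ref{thm:hyp}. Suppose instead that the stabilizers are
cyclic. List a generator of one stabilizer from each orbit of $S$. Extend the list
to one that generates $G$ and has product $e$. Riemann's existence theorem gives a
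connected $G$--cover of $\PP^1$ with these local monodromies. The fibers belonging
to the original list form a copy of $S$. Delete the fibers belonging to the added
elements, and call the resulting curve $X$. Then $G$ acts freely on
$X\setminus S$, so $\A_n^S(G,X)$ has poset $\D_n(G,S)$. It is locally linear, as
one sees in coordinates on $X$ that linearize the stabilizers.

In either case, for $n\geq2$, Theorem \ref{thm:hyp}(3) gives a realization in a
simply connected projective $n$-fold of general type. A product of smooth
projective curves birational to it would be simply connected, hence rational,
which is impossible.
\end{proof}

\begin{remark}
The restriction on stabilizers stated in \cite[\S3.5]{BG} thus needs the
hypothesis $n\geq3$. Note also that the curve $X$ above cannot always be taken
compact: an involution of a compact Riemann surface has an even number of fixed
points. The poset $\D_n(\Z_2,S)$ with trivial action and $|S|$ odd nevertheless
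has projective realizations.
\end{remark}

\subsection{Rigidity}
The first step below follows Totaro's argument for disjoint divisors \cite{Tot}.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
\emph{Step 1: the $H_i^s$ are fibers of a map to a curve.}
Fix $i$ and distinct $s,t\in S$, and put $H=H_i^s$ and $H'=H_i^t$. Choose an ample
class $\omega$, and consider the form $\alpha\cdot\beta\cdot\omega^{n-2}$ on
divisor classes. The classes of $H$ and $H'$ are isotropic, and orthogonal by (D1).
By the Hodge index theorem they are proportional. So $\cO(bH-b'H')$ lies in
$\Pic^0(M)$ for some positive integers $b,b'$, and it is trivial on $H$.

If this bundle is torsion, we get a nonconstant morphism $M\to\PP^1$ contracting
$H$. If not, $\Pic^0(M)\to\Pic^0(H)$ has infinite kernel. Then
$\Alb(H)\to\Alb(M)$ has a nonzero cokernel, and the map from $M$ to this cokernel
is nonconstant and contracts $H$. The pullback of an ample class is orthogonal to
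$H$, so by the Hodge index theorem its square is not positive. Hence the image is
a curve.

In both cases, Stein factorization gives a map $f_i:M\to X_i$ onto a smooth
projective curve, with connected fibers, that contracts $H$. Write the fiber
containing $H$ as $mH+F$, where $F$ does not contain $H$. The bundle $\cO(F)$ is
trivial on $H$, so $F$ misses $H$, and $F=0$ by connectedness. On a fibered surface,
the normal bundle of the reduction of such a fiber has order exactly $m$
\cite[Lemma III.8.3]{BHPV}. Applying this to a general surface section of $M$ gives
$m=1$. Every other $H_i^{s'}$ misses this fiber, so it too is contracted, and is a
reduced fiber by the same argument. We obtain an inclusion $S\subset X_i$.

\emph{Step 2: the product map is birational.}
Let $f=(f_1,\dots,f_n)$. By (D2), the fiber of $f$ over a point of $S^n$ is a single
point, at which $n$ reduced fibers of the $f_i$ meet transversally. So $f$ is
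\'etale at that point. Being proper, $f$ has degree one.

\emph{Step 3: the other members give isomorphisms.}
By (D3), the fiber of $f_i:H_{ij}(g)\to X_i$ over $s$ is connected. It is reduced,
since distinct members meet transversally. The finite part of the Stein
factorization thus has degree one, and all fibers are connected. Let $\Gamma$ be
the image of $H_{ij}(g)$ in $X_i\times X_j$. Its only point over $s$ is $(s,g.s)$,
so $\Gamma$ is a curve. The map $\Gamma\to X_i$ is finite with connected fibers,
hence an isomorphism. The same holds for $\Gamma\to X_j$. So $\Gamma$ is the graph
of an isomorphism $\phi_{ij}(g):X_i\to X_j$ sending each $s\in S$ to $g.s$, and
$\phi_{ji}(g^{-1})=\phi_{ij}(g)^{-1}$.

\emph{Step 4: the group action.}
The layer in (D4) meets two fibers of $f_i$, so it maps onto $X_i$. Therefore
\[\phi_{jk}(h)\circ\phi_{ij}(g)=\phi_{ik}(hg)\qquad\text{for distinct }i,j,k.\]
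Use the maps $\phi_{ij}(e)$ to identify all the $X_i$ with one curve $X$. Setting
$h=e$ or $g=e$ shows that $\phi_{ij}(g)$ is unchanged when either index is replaced
by a third one. As $n\geq3$, it is independent of $(i,j)$. The displayed identity
now says that $G$ acts on $X$, extending the action on $S$.

By (D2), every member of $\A$ contains a point at which $f$ is \'etale. So it is
the strict transform of the corresponding hypersurface of $X^n$. Finally,
$H_{12}(g)\neq H_{12}(e)$ for $g\neq e$, so their images differ and the action is
faithful.
\end{proof}

\end{document}
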